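\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vv}{^{\mathrm v}}
\newcommand{\hh}{^{\mathrm h}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\GL}{\mathrm{GL}(2,\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Self-dual neutral Einstein metrics of Petrov type III]{The Local Moduli Space of Self-Dual Neutral Einstein Four-Manifolds of Petrov Type III}
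\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germs of type III self-dual neutral Einstein metrics are classified up to isometry, with no genericity assumption. For each value of the scalar curvature they correspond bijectively, through an explicit formula, to triples of arbitrary functions on the plane with prescribed values at the origin, taken modulo the linear action of $\SL$. Type N is classified as well. Type III manifolds are also shown never to be compact, which answers a question of Derdzinski, and to admit at most three independent local Killing fields.
\end{abstract}

\subjclass[2020]{53B30 (Primary); 53C25, 53C50 (Secondary)}
\keywords{Self-dual neutral Einstein metric, Jordan--Osserman metric, normal form}

\maketitle

\section{Introduction}

By an \emph{SDNE manifold} we mean a self-dual oriented Einstein four-manifold $(M,g)$ of signature $(--++)$. Its scalar curvature is written as $12K$. It is of \emph{type} III, or of \emph{type} N, if the Weyl tensor acting on self-dual $2$-forms is everywhere nilpotent of rank two or, respectively, of rank one. Up to orientation, these are the four-dimensional neutral Jordan--Osserman manifolds whose Jacobi operators have a single eigenvalue and are not diagonalizable; see \cite[Section 2]{BGGV}.

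Theorem~\ref{main} below is a complete local classification for both types. Formula (\ref{metric}) assigns a metric to any three smooth functions $f,u,v$ defined near $0\in\R^2$ with $f(0)=0$. When $u(0)=0$ and $v(0)=1$, the metric is of type III. \emph{Every type {\rm III} SDNE metric has this form near every point, and the germ of $(f,u,v)$ is unique up to a linear change of variables of determinant one.} No differential equation is imposed on $f,u,v$.

The closest earlier results treat two cases separately. A type III manifold carries a natural null plane distribution $\V$, and a $1$-form $\beta$ which measures the failure of $\V$ to be parallel. The \emph{Walker case}, $\beta=0$, was described by D\'\i az-Ramos, Garc\'\i a-R\'\i o and V\'azquez-Lorenzo \cite{DGV}. In the \emph{strictly non-Walker case}, where $\beta$ has no zeros, Derdzinski \cite[Theorem 22.1]{D1} expressed the metrics through solutions of four quasilinear equations for eight functions of two variables, and solved the equations at points in general position. Boundary points of the zero set of $\beta$ are covered by neither result; Example~\ref{ex} shows that they do occur. Two further problems are left open in \cite[Sections 2 and 26]{D1}: to decide when two of the metrics are isometric, and to construct the metrics from data which are themselves invariants of the metric. Theorems~\ref{main} and~\ref{natural} solve these problems, at all points.

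In a later paper \cite{D2}, Derdzinski proved that type III Walker manifolds are noncompact and have at most three independent local Killing fields, and he raised the question of noncompactness in the non-Walker case. Theorems~\ref{noncompact} and~\ref{mobility} remove the Walker hypothesis from both statements. In particular, no type III SDNE manifold is locally homogeneous. Compact Jordan--Osserman four-manifolds were also studied by Brozos-V\'azquez, Garc\'\i a-R\'\i o, Gilkey and V\'azquez-Lorenzo \cite{BGGV}, who used characteristic classes to obtain Ricci-flatness. The exclusion of Ricci-flat type III metrics is quoted in \cite{BGGV} rather than proved, and the only earlier proof known to me is the one in \cite{D2} for Walker metrics. Our argument relies on neither paper.

Coordinate descriptions of related metrics have a long history in complex relativity. Algebraically special self-dual \emph{Ricci-flat} metrics were integrated by Fette, Janis and Newman \cite{FJN} and by Finley and Pleba\'nski \cite{FP}. Hyperheavenly methods were applied to Osserman metrics by Chudecki and Przanowski \cite{CP}; see also \cite{LM,Ch}. I am not aware of a solution of the isometry problem in this literature. Reductions of self-dual conformal structures to data on the leaf space of a null foliation were found by Dunajski and West \cite{DW} and Calderbank \cite{Ca}.

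\section{Plan of the argument}

An SDNE manifold carries, locally, a rank four vector bundle with a connection and a parallel $2$-form $\omega$. These are Penrose's local twistor connection and infinity twistor \cite{PR}. In types III and N one can alter a single entry of the connection matrix so that the curvature annihilates $\V$. The bundle then descends to the surface $\Sigma$ of leaves of $\V$, together with a line subbundle. We call the result a \emph{surface system}. The four-manifold is recovered as a space of planes in the fibres (Sections~\ref{systems} and~\ref{corr}). For flat connections this is the familiar description, by Kerr's theorem \cite{PR}, of null foliations in terms of surfaces in projective $3$-space.

All that remains of the field equations is an algebraic condition: the curvature on $\Sigma$ is the symmetric product $x\cdot n$ of two sections, the first of which spans the line subbundle. A condition of the same kind, for a plane bundle that is not canonically associated with $g$, appears in \cite[Section 25]{D1}. On a surface, the curvature of a connection in radial gauge can be prescribed at will, which is why no differential equations survive. In Section~\ref{normal} the coordinates, the gauge and the remaining freedom in the connection are fixed simultaneously by one system of ordinary differential equations. The classification follows in Section~\ref{classif}.

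Sections~\ref{invariants} and~\ref{global} depend only on Sections~\ref{prelim} and~\ref{nilp}. They study three scalar invariants of a type III metric along two natural vector fields.

\section{Preliminaries}\label{prelim}

Everything is of class $C^\infty$, and manifolds have no boundary. The curvature of a connection is the square of its exterior covariant derivative. For $w,q\in\R^2$ we set $\la w,q\ra=w^1q^2-w^2q^1$. If $E$ is an endomorphism of $\R^2$ and $b,c\in\R^2$, then
\begin{equation}\label{alg}
\la Ew,q\ra+\la w,Eq\ra=(\tr E)\la w,q\ra,\qquad
\la c,w\ra b-\la b,w\ra c=\la c,b\ra w .
\end{equation}

A \emph{coframe} of an oriented neutral four-manifold $(M,g)$ will mean a local pair $(\xi,\psi)$ of $\R^2$-valued $1$-forms such that $g=4\la\xi,\psi\ra$, as quadratic forms, and
\[
\zeta=2\xi^1\wedge\xi^2,\qquad \eta=\xi^1\wedge\psi^2-\xi^2\wedge\psi^1,\qquad \theta=2\psi^1\wedge\psi^2
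\]
span the self-dual $2$-forms. The components of $\eta\wedge\xi$ and $\eta\wedge\psi$ form a basis of $3$-forms, and
\begin{equation}\label{wedge}
\begin{gathered}
\zeta\wedge\xi=\theta\wedge\psi=0,\qquad \zeta\wedge\psi=-2\eta\wedge\xi,\qquad \theta\wedge\xi=-2\eta\wedge\psi,\\
\zeta\wedge\theta=-2\eta\wedge\eta\ne0,\qquad 2\la w,\psi\ra\wedge\la q,\xi\ra\wedge\eta=\la w,q\ra\,\eta\wedge\eta .
\end{gathered}
\end{equation}
Every self-dual null plane distribution $\V$ equals $\Ker\xi$, locally, for some coframe, which we then call \emph{adapted}. The other adapted coframes are
\begin{equation}\label{change}
\tilde\xi=H\xi,\qquad \tilde\psi=(\det H)^{-1}H(\psi+\mu\xi),
\end{equation}
with functions $H$ and $\mu$ valued in $\GL$ and $\R$.

The Levi-Civita connection amounts to the unique $1$-forms $\alpha,\beta,\gamma$ and $\mathfrak{sl}(2,\R)$-valued $1$-form $\Gamma$ such that, with $D=d+\Gamma$,
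\begin{equation}\label{torsion}
D\xi=\alpha\wedge\xi+\beta\wedge\psi,\qquad D\psi=\gamma\wedge\xi-\alpha\wedge\psi .
\end{equation}
The distribution $\Ker\xi$ is parallel if and only if $\beta=0$, and integrable if and only if $\beta$ vanishes on it. From (\ref{torsion}),
\begin{equation}\label{dforms}
d\zeta=2\alpha\wedge\zeta+2\beta\wedge\eta,\qquad d\eta=\beta\wedge\theta+\gamma\wedge\zeta,\qquad d\theta=2\gamma\wedge\eta-2\alpha\wedge\theta .
\end{equation}
Given a constant $K$, let
\begin{equation}\label{ABC}
A=d\alpha-\beta\wedge\gamma+K\eta,\qquad B=d\beta-2\alpha\wedge\beta-K\zeta,\qquad C=d\gamma+2\alpha\wedge\gamma+K\theta,
\end{equation}
and consider the condition
\begin{equation}\label{sde}
D^2w=K\bigl(\la\psi,w\ra\wedge\xi-\la\xi,w\ra\wedge\psi\bigr)\qquad\text{for all }w\in\R^2 .
\end{equation}

\begin{remark}\label{standard}
The metric $g$ is SDNE with scalar curvature $12K$ if and only if (\ref{sde}) holds. In that case $A,B,C$ are nonzero constant multiples of $W\eta,W\zeta,W\theta$, where $W$ is the Weyl tensor.

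This is the usual decomposition of the curvature in dimension four, cf.\ \cite[Section 2]{BGGV}. Namely, $D$ induces the connection on anti-self-dual forms, the curvature of which consists of $W^-$ and the Ricci tensor, while $\alpha,\beta,\gamma$ induce that on self-dual forms. The constants are fixed by the observation that the curvature tensor of constant curvature $K$ corresponds to (\ref{sde}) with $A=B=C=0$. One verifies this using the identities $\la\psi,w\ra\wedge\xi+\la\xi,w\ra\wedge\psi=\eta w$, $2\la\xi,w\ra\wedge\xi=\zeta w$ and $2\la\psi,w\ra\wedge\psi=\theta w$.
\end{remark}

For an SDNE metric, differentiation of (\ref{torsion}) and (\ref{ABC}) gives the Bianchi identities
\begin{gather}
A\wedge\xi+B\wedge\psi=0,\qquad C\wedge\xi-A\wedge\psi=0,\label{bianchi1}\\
dA=\beta\wedge C-\gamma\wedge B,\qquad dB=2\alpha\wedge B-2\beta\wedge A,\qquad dC=2\gamma\wedge A-2\alpha\wedge C.\label{bianchi2}
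\end{gather}

\section{Nilpotent Weyl tensors}\label{nilp}

An \emph{admissible triple} $(M,g,\V)$ consists of an SDNE manifold and an integrable self-dual null plane distribution $\V$ such that $W(X,X',\cdot\,,\cdot)=0$ for all $X,X'\in\V$. In an adapted coframe the last condition reads $W\zeta=0$. Equivalently, $A,B,C$ vanish on $\V\times\V$. The type III part of the next lemma is contained in \cite[Lemma 5.1]{D1}. (Our type N is called type II in \cite{D1}.)

\begin{lemma}\label{types}
In an adapted coframe of an admissible triple,
\begin{equation}\label{PhiPsi}
B=0,\qquad A=\Phi\zeta,\qquad C=-2\Phi\eta-\Psi\zeta
\end{equation}
for some functions $\Phi,\Psi$. The Weyl tensor is of type {\rm III} where $\Phi\ne0$, of type {\rm N} where $\Phi=0\ne\Psi$, and zero elsewhere. Conversely, an SDNE manifold of type {\rm III} or {\rm N} has exactly one distribution $\V$ making it an admissible triple.
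\end{lemma}

\begin{proof}
The forms $A,B,C$ are self-dual and vanish on $\V\times\V$, so they are combinations of $\zeta$ and $\eta$. Now (\ref{bianchi1}) and (\ref{wedge}) give (\ref{PhiPsi}); integrability is not used here. Being traceless and self-adjoint, with the null vector $\zeta$ in its kernel, $W$ is nilpotent. Its image is spanned by $A$ and $C$, which determines the rank.

In types III and N, the kernel of $W$ on self-dual forms contains exactly one null line: the image of $W^2$ or, respectively, of $W$. These lines form a smooth bundle, locally spanned by $\zeta$ for some coframe, and (\ref{PhiPsi}) follows. The formula for $dB$ in (\ref{bianchi2}) in type III, or that for $dA$ in type N, gives $\beta\wedge\zeta=0$. Hence $\Ker\xi$ is integrable.
\end{proof}

\begin{remark}\label{canonical}
Under (\ref{change}) one has $\tilde\zeta=(\det H)\zeta$ and, since $B=0$, also $\tilde A=A$. If $\det H=1$, then $\tilde\eta=\eta+\mu\zeta$ and $\tilde C=C+2\mu A$. Thus $\tilde\Phi=\Phi/\det H$, and $\tilde\Psi=\Psi-4\mu\Phi$ when $\det H=1$. In type III there consequently exist adapted coframes with $\Phi=1$ and $\Psi=0$. We call them \emph{canonical}. They are unique, point by point, up to replacement by $(H\xi,H\psi)$ with $H\in\SL$.
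\end{remark}

\section{A connection of rank four}

Fix $K$ and let $\T_0=\R x_0\oplus\R p_0\oplus\R^2$. We equip $\T_0$ with the $2$-form $\omega$ and the $4$-form $\Omega$ such that, for $w,q\in\R^2$,
\begin{equation}\label{model}
\begin{gathered}
\omega(x_0,p_0)=1,\qquad \omega(x_0,w)=\omega(p_0,w)=0,\qquad \omega(w,q)=K\la w,q\ra,\\
\Omega(x_0,p_0,w,q)=\la w,q\ra .
\end{gathered}
\end{equation}
Thus $\omega\wedge\omega=2K\Omega$. In any vector space with a $2$-form $\omega$, two vectors $x,n$ define an endomorphism $x\cdot n=n\cdot x$ by
\begin{equation}\label{product}
(x\cdot n)s=\omega(s,x)\,n+\omega(s,n)\,x .
\end{equation}
It is traceless and $\omega$-skew-adjoint. If $\omega(x,\cdot)\ne0$, the map $n\mapsto x\cdot n$ is injective.

In a trivial bundle with fibre $\T_0$, let $x,p$ denote the constant sections $x_0,p_0$. The connections $\nabla$ preserving $\omega$ and $\Omega$ are precisely those of the form
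\begin{equation}\label{conn}
\nabla x=\alpha x+\beta p+\xi,\qquad \nabla p=\gamma x-\alpha p+\psi,\qquad \nabla w=Dw+K\la\psi,w\ra x-K\la\xi,w\ra p ,
\end{equation}
where $w$ is any $\R^2$-valued function and the forms $\alpha,\beta,\gamma,\Gamma,\xi,\psi$ are, for the moment, arbitrary. In the notation of (\ref{ABC}), the curvature $R$ of (\ref{conn}) is given by
\begin{equation}\label{curv}
\begin{aligned}
Rx&=Ax+Bp+(D\xi-\alpha\wedge\xi-\beta\wedge\psi),\\
Rp&=Cx-Ap+(D\psi-\gamma\wedge\xi+\alpha\wedge\psi),\\
Rw&\equiv D^2w-K\bigl(\la\psi,w\ra\wedge\xi-\la\xi,w\ra\wedge\psi\bigr)\mod x,p .
\end{aligned}
\end{equation}

Suppose now that the forms come from a coframe of an SDNE metric with scalar curvature $12K$. For a $1$-form $\tau$, let $\nabla^\tau$ be the connection (\ref{conn}) with $\gamma$ replaced by $\gamma+\tau$. By (\ref{curv}), its curvature satisfies
\begin{equation}\label{curvtau}
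\begin{aligned}
R^\tau x&=(A-\beta\wedge\tau)x+Bp,\\
R^\tau p&=(C+d\tau+2\alpha\wedge\tau)x-(A-\beta\wedge\tau)p-\tau\wedge\xi,\\
R^\tau w&\equiv0\mod x,p .
\end{aligned}
\end{equation}

\section{Surface systems}\label{systems}

Let $\T$ be a rank four vector bundle over a surface $\Sigma$, with a volume form $\Omega$, a $2$-form $\omega$ such that $\omega\wedge\omega=2K\Omega$, a line subbundle $\LL$, and a connection $\nabla$ preserving $\omega$ and $\Omega$. For local sections $x$ of $\LL$ without zeros we require that
\begin{enumerate}
\item[(a)] $\omega(x,\cdot)\ne0$ everywhere,
\item[(b)] $x$ and its first covariant derivatives span a subbundle $\LL'$ of rank three,
\item[(c)] the curvature of $\nabla$ equals $\nu\otimes x\cdot n$ for a local area form $\nu$ and a local section $n$ of $\T$.
\end{enumerate}
Two connections are \emph{equivalent} if they differ, locally, by $\tau\otimes x\cdot x$ for a $1$-form $\tau$ on $\Sigma$. Adding such a term does not affect $\nabla x$, and it changes the curvature by
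\begin{equation}\label{shift}
d\tau\otimes x\cdot x-2\,x\cdot(\tau\wedge\nabla x).
\end{equation}
Conditions (a)--(c) are therefore properties of the equivalence class $[\nabla]$. When they hold, we call $(\Sigma,\T,\omega,\Omega,\LL,[\nabla])$ a \emph{surface system}. An \emph{isomorphism} of surface systems is a bundle isomorphism, covering a diffeomorphism, which preserves $\Omega$, $\LL$ and $[\nabla]$, and preserves $\omega$ up to sign.

The \emph{total space} $M$ of a surface system consists of the planes $\Pi\subset\T_y$, $y\in\Sigma$, such that $\LL_y\subset\Pi\not\subset\LL'_y$ and $\omega$ is nonzero on $\Pi$. It is an open subset, possibly disconnected, of the projectivization of $\T/\LL$. Let $\V$ be the vertical distribution of $M\to\Sigma$. We pull $\T$ and $\nabla$ back to $M$, choose local sections $x,p$ spanning the tautological plane bundle, with $x$ in $\LL$, and define a quadratic form on $M$ by
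\begin{equation}\label{g}
g=\frac{4\,\Omega(x,p,\nabla x,\nabla p)}{\omega(x,p)^2}.
\end{equation}
It does not depend on the choice of $x$ and $p$. Nor does it depend on the representative $\nabla$, since $x\cdot x$ takes values in $\LL$.

\begin{lemma}\label{construct}
The triple $(M,g,\V)$ is admissible for a suitable orientation, and has scalar curvature $12K$. It is of type {\rm III} exactly over those points of $\Sigma$ at which $n\notin\LL'$.
\end{lemma}

\begin{proof}
Normalize $p$ so that $\omega(x,p)=1$, and identify the $\omega$-orthogonal complement of $\spn(x,p)$ with $\R^2$ so that $\Omega(x,p,w,q)=\la w,q\ra$. As $\omega\wedge\omega=2K\Omega$, this identifies the fibres with $\T_0$. We refer to such a trivialization as \emph{tautological}. In it, the pulled-back connection has the form (\ref{conn}); let us write $\gamma'$ for its entry $\gamma$.

The forms $\beta$ and $\xi$ vanish on $\V$, because $\LL$ is a pullback. By (b), $\xi$ has rank two, as $\Pi\cap\LL'=\LL$. The restriction of $\psi$ to $\V$ is the standard identification of the tangent space of a projective plane with $\T_y/\Pi$. Hence $(\xi,\psi)$ is a coframe for $g=4\la\xi,\psi\ra$, with the orientation which makes $\V=\Ker\xi$ self-dual.

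After rescaling $n$ we have $R=\xi^1\wedge\xi^2\otimes x\cdot n$, where $n=n_0x+n_1p+n'$ and $n'$ is $\R^2$-valued. By (\ref{product}),
\begin{equation}\label{xn}
(x\cdot n)x=n_1x,\qquad (x\cdot n)p=-2n_0x-n_1p-n',\qquad (x\cdot n)w\in\R x .
\end{equation}
Set $\tau=\la\xi,n'\ra$, so that $\tau\wedge\xi=(\xi^1\wedge\xi^2)\,n'$. Comparison of (\ref{xn}) with (\ref{curv}) yields (\ref{torsion}) for $\gamma=\gamma'-\tau$, as well as (\ref{sde}). Thus $g$ is SDNE by Remark~\ref{standard}, and
\begin{equation}\label{pull}
\text{the pulled-back connection is }\nabla^\tau,\text{ with }\tau=\la\xi,n'\ra .
\end{equation}
Since $R$, $\tau$ and $d\tau$ vanish when restricted to the fibres of $M\to\Sigma$, so do $A,B,C$, by (\ref{curvtau}). The triple is therefore admissible.

Finally, writing $\beta=\la b,\xi\ra$, we get $2\Phi=n_1-\la b,n'\ra$ from (\ref{curvtau}) and (\ref{xn}). On the other hand, $\LL'$ is spanned by $x$ and the vectors $\la b,w\ra p+w$ with $w\in\R^2$. Hence $\Phi=0$ if and only if $n\in\LL'$.
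\end{proof}

\section{The natural correspondence}\label{corr}

\begin{theorem}\label{natural}
\leavevmode
\begin{enumerate}
\item[(i)] Near each of its points, an admissible triple is isomorphic to an open subset of the total space of a surface system.
\item[(ii)] The germs of $\V$-preserving isometries between total spaces of surface systems are precisely those induced by germs of isomorphisms of the systems.
\end{enumerate}
In particular, a type {\rm III} SDNE metric determines near every point a surface system with $n\notin\LL'$, uniquely up to local isomorphism, and is recovered from it by {\rm(\ref{g})}.
\end{theorem}

\begin{proof}
(i) Take an adapted coframe, and functions $y^1,y^2$ with $\V=\Ker dy^1\cap\Ker dy^2$. Let $\mathcal I$ be the ideal of differential forms generated by $dy^1\wedge dy^2$, that is, by $\zeta$. By (\ref{ABC}), $\alpha$ is closed along the leaves. Replacing $(\xi,\psi)$ with $(\rho\xi,\psi/\rho)$ adds $d\rho/\rho$ to $\alpha$. We may thus assume that $\alpha$ vanishes on $\V$, without changing the coframe at the given point.

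Now $dC\in\mathcal I$ by (\ref{bianchi2}) and (\ref{PhiPsi}). Writing $C=\chi_1\wedge dy^1+\chi_2\wedge dy^2$, we conclude that $\chi_1,\chi_2$ are closed along the leaves. Choose functions $\tau_j$ with $d\tau_j=-\chi_j$ on $\V$, and let $\tau=\tau_1dy^1+\tau_2dy^2$. Then $C+d\tau+2\alpha\wedge\tau\in\mathcal I$.

By (\ref{curvtau}) and (\ref{xn}), there is a section $n$ such that $R^\tau-\xi^1\wedge\xi^2\otimes x\cdot n$ annihilates $x$ and $p$ and maps $\R^2$ into $\spn(x,p)$. This difference is $\omega$-skew-adjoint, and $\omega$ is nondegenerate on $\spn(x,p)$. The difference is therefore zero.

In particular, $R^\tau(X,\cdot)=0$ for $X\in\V$. In a local trivialization parallel along the leaves, the connection form of $\nabla^\tau$ thus vanishes on $\V$ and has zero Lie derivatives along $\V$. So $\nabla^\tau$ is pulled back from a connection in a bundle $\T$ over the local leaf space $\Sigma$. The forms $\omega,\Omega$ and the line bundle $\R x$ are parallel along the leaves, and they descend too. Conditions (a) and (c) are clear, while (b) holds since $\xi$ has rank two.

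Send each point to the plane spanned by the values of $x$ and $p$ there. This is a map into the total space, taking leaves into fibres. By (\ref{conn}) it pulls (\ref{g}) back to $4\la\xi,\psi\ra$, so that it is a local isometry.

(ii) Isomorphisms obviously induce isometries. For the converse, consider a change of tautological trivialization in which
\begin{equation}\label{framechange}
\tilde x=\rho x,\qquad \tilde p=\varepsilon\rho^{-1}(p+\mu x),\qquad \tilde\omega=\varepsilon\omega,\qquad \rho>0,\quad \varepsilon=\pm1,
\end{equation}
and the $\R^2$-components are multiplied by a matrix $G$ with $\det G=\varepsilon$. Its effect on $(\xi,\psi)$ is (\ref{change}) with $H=\rho G$. Every adapted coframe therefore arises from a tautological trivialization, possibly after a sign change of $\omega$.

Given a $\V$-preserving isometry $\varphi$, we may thus choose tautological trivializations whose coframes correspond under $\varphi$. Then so do the forms $\alpha,\beta,\gamma,\Gamma$. Identify the two pulled-back bundles by means of these trivializations. By (\ref{pull}), and since $(x\cdot x)p=-2x$, the two connections differ by $\tau'\otimes x\cdot x$, where $\tau'$ vanishes on $\V$. The identification is consequently parallel along the leaves, and descends to the base surfaces. There it is an isomorphism of surface systems. As it matches the tautological planes, it induces $\varphi$.

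The final clause follows from Lemmas~\ref{types} and~\ref{construct}.
\end{proof}

A \emph{framing} of an admissible triple at a point is the value there of an adapted coframe. A \emph{frame} of a surface system at $y\in\Sigma$ is an isomorphism $e:\T_0\to\T_y$ preserving $\omega$ and $\Omega$. We call $e$ \emph{adapted} if $e(x_0)\in\LL$ and $e(p_0)\notin\LL'$. In that case $e$ is the value of a tautological trivialization at the point $\spn(e(x_0),e(p_0))$ of $M$, and it defines a framing at that point.

\begin{remark}\label{framed}
The above proof respects framings. In (i), any prescribed framing arises from an adapted frame. In (ii), if $\varphi$ matches the framings defined by two adapted frames, then the change (\ref{framechange}) used in the proof is the identity at the base point. The resulting isomorphism then preserves $\omega$ and sends one frame to the other.
\end{remark}

\section{Normal trivializations}\label{normal}

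Let $f,u,v$ be functions on a disk about $0\in\R^2$, with $f(0)=0$. Denoting the variable by $y$, we define a $1$-form $\sigma$, two $\T_0$-valued functions $x,n$, and an endomorphism-valued function $S$ by
\begin{equation}\label{data}
\begin{gathered}
\sigma=\la y,dy\ra,\qquad x=x_0+y+fp_0,\qquad n=ux+2vp_0,\\
S(y)=\int_0^1t\,x(ty)\cdot n(ty)\,dt .
\end{gathered}
\end{equation}
If $\mathcal E=y^1\partial_1+y^2\partial_2$ is the radial vector field, then $2S+\mathcal ES=x\cdot n$. As $\sigma\wedge\sigma=0$, the connection $d+\sigma\otimes S$ has the curvature $dy^1\wedge dy^2\otimes x\cdot n$. With $\LL=\R x$, it defines a surface system near $0$, which we call the \emph{standard system} of $(f,u,v)$. The identity of $\T_0$ is an adapted frame at $0$.

\begin{lemma}\label{nf}
Let $e_*$ be an adapted frame of a surface system at a point $o$. There exist a unique germ $(f,u,v)$ with $f(0)=0$ and a unique germ of an $\omega$-preserving isomorphism from its standard system to the given one which sends the identity frame at $0$ to $e_*$.
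\end{lemma}

\begin{proof}
The frames form a principal bundle $\PP$ over $\Sigma$, whose structure group consists of the automorphisms of $(\T_0,\omega,\Omega)$. An isomorphism as in the statement amounts to a local section $e$ of $\PP$ through $e_*$ and a connection in $[\nabla]$ such that, in the trivialization $e$,
\begin{enumerate}
\item[(1)] $\LL$ is spanned by $x=x_0+y+fp_0$, where $y$ is a coordinate system centered at $o$,
\item[(2)] the section $n$ in (c) is a combination of $x$ and $p_0$,
\item[(3)] the connection form vanishes on the radial field $\mathcal E$ of the coordinates $y$.
\end{enumerate}
In fact, (1) and (2), with $\nu=dy^1\wedge dy^2$, determine $f,u,v$. By (3), the Lie derivative of the connection form along $\mathcal E$ is $R(\mathcal E,\cdot)=\sigma\otimes x\cdot n$. The form $\sigma\otimes S$ has the same Lie derivative, and a smooth $1$-form invariant under dilations is zero. So the connection form is $\sigma\otimes S$.

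Fix a representative $\nabla$. On a neighborhood of $e_*$ in $\PP$, define a $\T_0$-valued function $\hat x=x_0+\hat y+\hat fp_0$ by requiring that $e(\hat x)\in\LL$. For $e$ in this neighborhood, $e(p_0)$ spans a complement of $\LL'$. By (b), the map $\tau\mapsto\tau\wedge\nabla x$ is an isomorphism of $T^*\Sigma$ onto $\Lambda^2T^*\Sigma\otimes\LL'/\LL$. In view of (\ref{shift}), there is thus a unique covector $\tau_e$ at the base point of $e$ with the following property: changing $\nabla$ within its class by a term with the value $\tau_e\otimes e(\hat x)\cdot e(\hat x)$ at that point puts $n$ in $\spn(e(\hat x),e(p_0))$ there. The term $d\tau$ in (\ref{shift}) is irrelevant here, as it changes $n$ by a multiple of $x$. Clearly $\tau_e$ depends smoothly on $e$.

Let $\Theta$ be the principal connection form of $\nabla$ plus the $1$-form whose value at $e$ is the pullback of $\tau_e\otimes\hat x\cdot\hat x$. It takes values in the structure algebra, but need not be equivariant. For any section $e$ near $e_*$, the pullback $e^*\Theta$ is the connection form of the unique member of $[\nabla]$ satisfying (2).

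The kernel of $\Theta$ is a plane distribution complementary to the fibres of $\PP$. Along a vector in $\Ker\Theta$, the covariant derivative of $e(\hat x)$ equals $e(d\hat y+d\hat f\,p_0)$, since $(\hat x\cdot\hat x)\hat x=0$. By (b), and as $e(p_0)\notin\LL'$, it follows that $d\hat y$ maps $\Ker\Theta$ isomorphically onto $\R^2$. Let $X_1,X_2$ be the sections of $\Ker\Theta$ mapped to the standard basis.

A section $e$ with (1) may be regarded as a function of $y=\hat y\circ e$. Condition (3), for the connection given by (2), then says that for each fixed $y$ the curve $t\mapsto e(ty)$ is the integral curve of $y^1X_1+y^2X_2$ issuing from $e_*$. This proves uniqueness.

Conversely, define $e(y)$ to be the point of that integral curve at $t=1$. It is smooth in $y$ near $0$, satisfies $\hat y(e(y))=y$, and its differential at $0$ has the image $\Ker\Theta$. It therefore parametrizes a local section of $\PP$, and (1)--(3) hold.
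\end{proof}

\section{The classification theorem}\label{classif}

In the total space of a standard system we assign the coordinates $(y,z)\in\R^2\times\R^2$ to the plane spanned by $x(y)$ and $p=p_0+z$. Then (\ref{g}) becomes the following metric on a neighborhood of $0\in\R^4$:
\begin{equation}\label{metric}
g_{f,u,v}=\frac{4\,\Omega\bigl(x,\;p,\;dx+\sigma Sx,\;dz+\sigma Sp\bigr)}{(1+K\la y,z\ra)^2}.
\end{equation}
Its ingredients are given by (\ref{model}), (\ref{product}) and (\ref{data}). Here $\V=\Ker dy$, and the identity frame defines the framing $(dy,dz)$ at $0$. Isometries between germs are understood to preserve the base points.

\begin{theorem}\label{main}
Fix $K\in\R$, and let $f,u,v$ range over germs of smooth functions at $0\in\R^2$ with $f(0)=0$.
\begin{enumerate}
\item[(i)] Each $(g_{f,u,v},\Ker dy)$ is the germ of an admissible triple with scalar curvature $12K$. Every framed germ of such a triple is isomorphic to $(g_{f,u,v},\Ker dy)$ with the framing $(dy,dz)$, for exactly one $(f,u,v)$.
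\item[(ii)] The germs of type {\rm III} SDNE metrics with scalar curvature $12K$ are, up to isometry, precisely the germs $g_{f,u,v}$ with
\begin{equation}\label{init}
f(0)=u(0)=0,\qquad v(0)=1 .
\end{equation}
Two triples satisfying {\rm(\ref{init})} give isometric germs if and only if $(f,u,v)=(\tilde f,\tilde u,\tilde v)\circ H$ for some $H\in\SL$. The isometries from $g_{f,u,v}$ to $g_{\tilde f,\tilde u,\tilde v}$ are the maps $(y,z)\mapsto(Hy,Hz)$ for all such $H$.
\item[(iii)] The germs of type {\rm N} SDNE metrics with scalar curvature $12K$ are, up to isometry, precisely the germs $g_{f,u,0}$ with $u(0)\ne0$. Two such pairs $(f,u)$ and $(\tilde f,\tilde u)$ give isometric germs if and only if, for some $H\in\GL$ and $\mu\in\R$, the substitution $\tilde y=Hy/(1-\mu f)$ gives
\begin{equation}\label{typeN}
\tilde f(\tilde y)=\frac{f\det H}{1-\mu f},\qquad
\tilde u(\tilde y)\,d\tilde y^1\wedge d\tilde y^2=\frac{(1-\mu f)^2}{\det H}\,u\,dy^1\wedge dy^2 .
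\end{equation}
\item[(iv)] The distribution $\V$ of $g_{f,u,v}$ is parallel if and only if $K=0$ and $f=0$. The form $\beta$ is nonzero at the origin if and only if $df(0)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Lemma~\ref{construct}, Theorem~\ref{natural}, Remark~\ref{framed} and Lemma~\ref{nf}.

We claim that, in the framing $(dy,dz)$ at the origin,
\begin{equation}\label{origin}
\Phi=v(0),\qquad \Psi=u(0).
\end{equation}
Use a tautological trivialization which contains the sections $x$ and $p/\omega(x,p)$ and equals the identity frame at $0$. On the surface $z=0$ the second section is $p_0$, and $n$ lies in the tautological plane. So $\tau=0$ there, by (\ref{pull}). Restricting (\ref{curvtau}) to this surface and using (\ref{xn}), we get $A=2v\,dy^1\wedge dy^2$ and $C=-2u\,dy^1\wedge dy^2$. On its tangent plane at the origin, $\zeta=2\,dy^1\wedge dy^2$ and $\eta=0$. Now (\ref{PhiPsi}) gives (\ref{origin}).

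Thus (\ref{init}) holds exactly when the germ is of type III and the framing $(dy,dz)$ is canonical. With Lemma~\ref{types} and Remark~\ref{canonical}, this proves the first claim in (ii). Next, $H\in\SL$ acts on $\T_0$, fixing $x_0,p_0$ and preserving $\omega,\Omega$. Hence $(y,z)\mapsto(Hy,Hz)$ is an isometry from the metric of $(\tilde f,\tilde u,\tilde v)\circ H$ to that of $(\tilde f,\tilde u,\tilde v)$. An arbitrary isometry from $g_{f,u,v}$ to $g_{\tilde f,\tilde u,\tilde v}$ preserves the orientation and $\V$, both being determined by $W$. By Remark~\ref{canonical} it pulls the framing $(dy,dz)$ back to $(H\,dy,H\,dz)$ for some $H\in\SL$. Uniqueness in (i) gives $(f,u,v)=(\tilde f,\tilde u,\tilde v)\circ H$. The isometry equals $(Hy,Hz)$, since it is determined by its differential at $0$.

As $p_0\notin\LL'$ near $0$, Lemma~\ref{construct} shows that $\Phi$ vanishes identically if and only if $v$ does. With (\ref{origin}), this gives the first claim in (iii). The other framings at $0$ arise from the changes (\ref{framechange}) of $x_0,p_0$ and $\R^2$, with constant $\rho,\mu,G$. Apply such a constant change to the whole standard trivialization, and set $H=\rho G$. The line bundle $\LL$ is then spanned by
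\[
\tilde x=\frac{\rho\,x}{1-\mu f}=\tilde x_0+\frac{Hy}{1-\mu f}+\frac{f\det H}{1-\mu f}\,\tilde p_0 .
\]
Conditions (1)--(3) in the proof of Lemma~\ref{nf} still hold, because $n$ lies in $\LL$ and the map $y\mapsto\tilde y$ sends rays to rays. The product $\tilde x\cdot\tilde x$, formed with $\tilde\omega$, equals $(1-\mu f)^{-2}(\det H)\,x\cdot x$. The new framing therefore corresponds to the functions (\ref{typeN}), and (iii) follows from (i).

Finally, (\ref{conn}) gives $\beta=\omega(x,\nabla x)=df+\bigl(K+\omega(x,Sx)\bigr)\sigma$, which equals $df$ at the origin. If $\beta=0$, then $\mathcal Ef=0$, and so $f=0$. If $f=0$, then $\omega(x(y),x(ty))=0$ for all $t$, so that $\omega(x,Sx)=0$ and $\beta=K\sigma$. This proves (iv).
\end{proof}

\begin{example}\label{ex}
For real constants $k,l$, not both zero, and $\sigma=\la y,dy\ra$, the formula
\begin{equation}\label{exmetric}
g=\frac{4\,\bigl\la\, dy-\tfrac13k\,\sigma y,\;\;dz+\bigl(k+\tfrac23l\la y,z\ra\bigr)\sigma z\,\bigr\ra}{(k+l\la y,z\ra)^2}
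\end{equation}
defines a type III SDNE metric with $K=kl$ on the set where $k+l\la y,z\ra\ne0$. It is invariant under the diagonal action of $\SL$.

To see this, modify (\ref{model}) by setting $\omega(x_0,p_0)=k$ and $\omega(w,q)=l\la w,q\ra$. Let $x=x_0+y$ and $\nabla=d+\sigma\otimes(x_0+\frac23y)\cdot p_0$, omitting the point $y=0$ if $k=0$. The curvature is $dy^1\wedge dy^2\otimes x\cdot 2p_0$. The two arguments of $\la\,,\ra$ in the numerator of (\ref{exmetric}) are $\nabla x$ modulo $x$ and $\nabla p$ modulo $p$, for $p=p_0+z$. Hence $\LL'=\R x_0\oplus\R^2$, which does not contain $p_0$, and Lemma~\ref{construct} applies.

Here $\beta=l\sigma$. For $l=0$ the metric is Walker. For $k=0$ it is Ricci-flat and strictly non-Walker. For $kl\ne0$ the form $\beta$ vanishes on the single leaf $y=0$, near which the metric is neither Walker nor strictly non-Walker. When $k=1$, (\ref{exmetric}) is $g_{0,0,1}$.
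\end{example}

\section{Scalar invariants in type III}\label{invariants}

From now on $(M,g)$ is a type III SDNE manifold and all coframes are canonical. The forms $\zeta,\eta,\theta,\alpha,\beta,\gamma$ are then globally defined; up to constant factors they are those of \cite[Section 5]{D1}. We have $B=0$, $A=\zeta$ and $C=-2\eta$, that is,
\begin{equation}\label{can}
d\beta=2\alpha\wedge\beta+K\zeta,\qquad d\alpha=\beta\wedge\gamma-K\eta+\zeta,\qquad d\gamma=-2\alpha\wedge\gamma-K\theta-2\eta .
\end{equation}
By (\ref{dforms}), the identities (\ref{bianchi2}) read
\[
\beta\wedge\zeta=0,\qquad \alpha\wedge\zeta+2\beta\wedge\eta=0,\qquad \beta\wedge\theta+2\gamma\wedge\zeta+2\alpha\wedge\eta=0 .
\]
In view of (\ref{wedge}), they state that
\begin{equation}\label{abc}
\beta=\la b,\xi\ra,\qquad \alpha=2\la a,\xi\ra+\la b,\psi\ra,\qquad \gamma=\la c,\xi\ra+\la a,\psi\ra
\end{equation}
for some $\R^2$-valued functions $a,b,c$. A change of canonical coframe multiplies $a,b,c$ by $H$.

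For an $\R^2$-valued function $w$, let $w\hh$ and $w\vv$ be the vector fields on which $(\xi,\psi)$ takes the values $(w,0)$ and $(0,w)$. The functions and vector fields
\[
J=\la a,b\ra,\qquad N=\la c,b\ra,\qquad P=\la a,c\ra,\qquad U=b\vv,\qquad Z=b\hh
\]
are globally defined invariants of $g$. We write $\delta_w$ for the $D$-derivative along $w\vv$, and define endomorphisms $E,F$ by letting $Ew$ and $Fw$ be the $D$-derivatives of $b$ and $a$ along $w\hh$.

\begin{lemma}\label{derivs}
For all $\R^2$-valued functions $w$ and $q$,
\begin{enumerate}
\item[(i)] $\delta_wb=2\la b,w\ra b$, \ and \ $\tr E=2J+2K$,
\item[(ii)] $2\delta_wa=Ew-(2J+3K)w-4\la b,w\ra a$, \ and \ $\tr F=1-N$,
\item[(iii)] $\delta_wc=Fw+(2N-3)w-2\la b,w\ra c+\la a,w\ra a$,
\item[(iv)] $(\delta_wE)q=\la b,w\ra(E-K)q+\la b,q\ra(E-K)w+2\bigl[\la Eq,w\ra-2\la a,q\ra\la b,w\ra-\la a,w\ra\la b,q\ra\bigr]b$,
\item[(v)] $[w\vv,Z]=\la b,w\ra Z-\bigl(D_Zw+2Jw+\la a,w\ra b\bigr)\vv$.
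\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=\la r,\xi\ra+\la s,\psi\ra$ for $\R^2$-valued functions $r,s$, and let $r',s'$ be the endomorphisms giving the $D$-derivatives of $r,s$ along the vectors $q\hh$. By (\ref{torsion}), (\ref{abc}) and (\ref{alg}),
\begin{equation}\label{dchi}
\begin{aligned}
d\chi(w\hh,q\hh)&=\bigl[\tr r'+2\la a,r\ra+\la c,s\ra\bigr]\la w,q\ra,\\
d\chi(w\vv,q\hh)&=\la\delta_wr,q\ra-\la s'q,w\ra+\la b,w\ra\la r,q\ra-\la b,q\ra\la r,w\ra\\
&\qquad+2\la a,q\ra\la s,w\ra+\la a,w\ra\la s,q\ra .
\end{aligned}
\end{equation}
Apply this to (\ref{can}), with $(r,s)=(b,0),(2a,b),(c,a)$, noting that $\zeta(w\hh,q\hh)=2\la w,q\ra$ and $\eta(w\vv,q\hh)=\la w,q\ra$. For $\beta$ and $\alpha$, the first formula gives $\tr E+2J=4J+2K$ and $2\tr F+N=2-N$. The second one gives
\begin{gather*}
\delta_wb=2\la b,w\ra b,\qquad 2\delta_wa+(\tr E-E)w+4\la b,w\ra a+Kw=0,\\
\delta_wc+(\tr F-F)w+3\la b,w\ra c-\la a,w\ra a-\la c,w\ra b+2w=0 .
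\end{gather*}
With (\ref{alg}), this proves (i)--(iii).

By (i), $Db=E\xi+2\la b,\psi\ra b$. Differentiating, and using (\ref{dchi}) with $(r,s)=(0,b)$, we see that $D^2b$ has on $(w\vv,q\hh)$ the value
\[
(\delta_wE)q-\la b,w\ra Eq-\la b,q\ra Ew+2\bigl[2\la a,q\ra\la b,w\ra+\la a,w\ra\la b,q\ra-\la Eq,w\ra\bigr]b .
\]
By (\ref{sde}) this equals $-K\la b,w\ra q-K\la b,q\ra w$, which is (iv). Finally, (v) is (\ref{torsion}) evaluated on $(w\vv,Z)$, combined with (i).
\end{proof}

The Leibniz rule, Lemma~\ref{derivs} and (\ref{alg}) now give
\begin{equation}\label{JN}
\begin{gathered}
2\,w\vv J=\la Eb+Kb,w\ra,\qquad w\hh J=\la Fw,b\ra+\la a,Ew\ra,\\
w\vv N=\la Fw,b\ra+J\la a,w\ra+(3-2N)\la b,w\ra .
\end{gathered}
\end{equation}

\begin{lemma}\label{key}
Consider an open set on which $b\ne0$, and a local vector field $T=w\vv$ on it, with $\la b,w\ra=1$.
\begin{enumerate}
\item[(i)] $U^2J=0$. If $UJ=0$ identically, then $U^2N=0$.
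\item[(ii)] If $UJ=UN=0$ identically, then $Eb=(2J+K)b$, $TJ=J+K$ and $ZJ=J(J+K)$.
\item[(iii)] If, in addition, $K=0$ and $J=0$ identically, then $a=Yb$ for a function $Y$, and
\[
P=-YN,\qquad ZY=1-N,\qquad TN=3-2N,\qquad TZ^3N=Z^3N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2UJ=\la Eb,b\ra$. By Lemma~\ref{derivs}(i),(iv), $\delta_bb=0$ and $(\delta_bE)b$ is a multiple of $b$. Thus $U^2J=0$.

Suppose that $UJ=0$, so that $Eb=\lambda b$ for a function $\lambda$. By Lemma~\ref{derivs}(i), $(\delta_qE)b=(q\vv\lambda)b$ for every $q$. Hence Lemma~\ref{derivs}(iv) and (\ref{JN}) yield
\begin{equation}\label{lam}
U\lambda=0,\qquad T\lambda=3\lambda-4J-K,\qquad 2TJ=\lambda+K,\qquad UN=ZJ-\lambda J+J^2 .
\end{equation}
By Lemma~\ref{derivs}(v), $[U,Z]=-(\lambda+3J)U$. So $Z$ preserves the algebra of functions annihilated by $U$. This algebra contains $J$ and $\lambda$, and therefore $UN$, which proves (i). Also, $\la b,D_Zw\ra=-\lambda$, since $\la b,w\ra=1$. Lemma~\ref{derivs}(v) thus shows that
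\begin{equation}\label{comm}
[T,Z]=Z+(\lambda-2J)T\qquad\text{on functions annihilated by }U .
\end{equation}

Now let $UN=0$ as well. Then $ZJ=J(\lambda-J)$. Applying (\ref{comm}) to $J$ and using (\ref{lam}), we get $Z\lambda=2J(2\lambda-3J-K)$. The function $\kappa=\lambda-2J-K$ consequently satisfies $T\kappa=2\kappa$ and $Z\kappa=2J\kappa$. Applied to $\kappa$, (\ref{comm}) reads $(\lambda+K)\kappa=(2\lambda-2J)\kappa$, that is, $\kappa^2=0$. This proves (ii).

In case (iii), $a=Yb$ since $J=0$, and so $P=-YN$. As $Eb=0$ and $\tr E=0$, the values of $E$ lie in $\R b$. So do those of $F$, because $Fq=(q\hh Y)b+YEq$. The trace of this relation gives $ZY=1-N$, while (\ref{JN}) gives $TN=3-2N$. Finally, (\ref{comm}) becomes $TZ=Z(T+1)$. Hence $TZN=-ZN$, $TZ^2N=0$ and $TZ^3N=Z^3N$.
\end{proof}

\section{Noncompactness and mobility}\label{global}

\begin{theorem}\label{noncompact}
There is no compact SDNE manifold of type {\rm III}.
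\end{theorem}

\begin{proof}
Suppose that $M$ is compact, and let $M'$ be the open set on which $b\ne0$. The vector fields $U$ and $Z$ are complete and vanish outside $M'$, so their flows preserve $M'$. We shall repeatedly use the fact that a bounded function which is a polynomial along a complete integral curve is constant along it.

By Lemma~\ref{key}(i), $UJ=0$, and then $UN=0$. Lemma~\ref{key}(ii) gives $ZJ=J(J+K)$ on $M'$. A solution of this Riccati equation defined on the whole line takes its values in the closed interval with the endpoints $0$ and $-K$. Since $J=0$ outside $M'$, the same is true of $J$ on all of $M$. In particular, $K(J-2K)\le-2K^2$. On the other hand, by (\ref{dforms}), (\ref{can}), (\ref{abc}) and (\ref{wedge}),
\[
d(\beta\wedge\theta)=K\zeta\wedge\theta+2\gamma\wedge\beta\wedge\eta=(J-2K)\,\eta\wedge\eta .
\]
Stokes's theorem now gives $K=0$, and hence $J=0$.

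Lemma~\ref{key}(iii) thus applies on $M'$. The smooth function $Z^3N$ vanishes outside $M'$. It also vanishes at each of its critical points in $M'$, since $TZ^3N=Z^3N$. Its maximum and minimum are therefore both zero. So $N$ is a polynomial along the integral curves of $Z$, and $ZN=0$. On $M'$ we now have $ZP=N(N-1)$ and $Z^2P=0$. As $P$ is bounded, $N(N-1)=0$ on $M'$. Then $N$ is locally constant there, with the value $0$ or $1$, which is incompatible with $TN=3-2N$ unless $M'$ is empty.

We are left with the Walker case $b=0$, $K=0$, which is settled by a divergence argument, as in \cite{D2}. Namely, $\alpha\wedge\gamma\wedge\eta=0$ by (\ref{abc}) and (\ref{wedge}). Hence $d(\alpha\wedge\theta)=\zeta\wedge\theta$ is an exact volume form, a contradiction.
\end{proof}

\begin{lemma}\label{nonconst}
The map $(J,N,P):M\to\R^3$ is not constant on any nonempty open set.
\end{lemma}

\begin{proof}
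Suppose that it is. Shrinking the set, we may assume that either $b=0$ identically, or $b\ne0$ everywhere.

Let $b=0$. Then $J=N=0$, and Lemma~\ref{derivs} gives $K=0$, $\delta_wa=0$, $\tr F=1$ and $0=w\vv P=\la a,Fw\ra-3\la a,w\ra$. Thus $\la a,Da\ra=3\la a,\xi\ra=3\alpha/2$. Since $D^2=0$ and $d\alpha=\zeta$, exterior differentiation gives $\det F=3/2$. However, $a\ne0$ at some point, as $\tr F=1$. At that point $3$ is an eigenvalue of $F$, and so $\det F=-6$, a contradiction.

Let $b\ne0$. By Lemma~\ref{key}(ii), $J=-K$. If $K=0$, Lemma~\ref{key}(iii) gives $N=3/2$. Then $Y=-P/N$ is constant, contrary to $ZY=1-N$.

In the remaining case $J=-K\ne0$, while $\tr E=0$ and $Eb=-Kb$. Set $Q=\la a,Ea\ra$. Since $a\hh J=0$, (\ref{JN}) and (\ref{alg}) give $\la a,Fb\ra=(1-N)J+Q$. By Lemma~\ref{derivs}(ii),(iii), $\delta_ba=-Kb$ and
\[
0=UP=KN+\la a,Fb\ra+(2N-3)J=Q+2K .
\]
So $Q$ is a nonzero constant. But Lemma~\ref{derivs}(ii),(iv) also gives $2\delta_aa=Ea-5Ka$ and $(\delta_aE)a=2K(E-K)a-2Qb$. Therefore
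\[
a\vv Q=2\la\delta_aa,Ea\ra+\la a,(\delta_aE)a\ra=-5KQ+4KQ\ne0,
\]
again a contradiction.
\end{proof}

\begin{theorem}\label{mobility}
At every point of a type {\rm III} SDNE manifold, the germs of Killing fields form a space of dimension at most $3$. In particular, the manifold is not locally homogeneous. For every $K\in\R$, the dimension $3$ is attained by a strictly non-Walker metric.
\end{theorem}

\begin{proof}
It suffices to bound the dimension of the space of Killing fields on a connected open set. By Lemma~\ref{nonconst}, the set contains a point $m$ at which both $(J,N,P)$ and its differential are nonzero. At $m$, the vectors $a,b,c$ span $\R^2$.

The local flow of a Killing field vanishing at $m$ acts on the canonical framings at $m$ by elements of $\SL$ which fix $a,b,c$. Its differential at $m$ is thus the identity, and the field is zero. Evaluation at $m$ is therefore injective on Killing fields. Its image lies in the kernel of the differential of $(J,N,P)$, which has dimension at most $3$.

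For the last assertion, use (\ref{exmetric}) with $k=K$ and $l=1$, on the set where $y\ne0$.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{main}(ii), the local moduli space in type III is the same for all $K$: it is the set of germs $(f,u,v)$ with (\ref{init}), modulo $\SL$. The stabilizer of a triple is the isotropy group of the corresponding metric germ. For $K=0$, the Walker metrics of \cite{DGV} form the subset $f=0$, and so they depend on two of the three functions.

Theorem~\ref{main}(i) also describes points at which the Weyl tensor degenerates from type III to type N or to zero, as long as $\V$ extends smoothly to them. Such points lie over the zeros of $v$. Nothing is claimed here about degenerations at which $\V$ fails to extend, or about algebraically special metrics whose Weyl tensor is not nilpotent.

\end{document}
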